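\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Large singular sets]{Minimizing polyharmonic maps with large singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

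\begin{document}

\begin{abstract}
Minimizing harmonic and biharmonic maps on an $m$-dimensional domain are smooth outside a set of dimension at most $m-3$ and $m-5$, respectively. We prove that the corresponding bound $m-2k-1$ for minimizers of $\int|\nabla^ku|^2$ is false. Given $\ve>0$, for all large $k$ and all $m\ge 2k+C_\ve\log k$ we construct a minimizer whose singular set has dimension greater than $m-2k-\ve$. The target is a smoothly embedded sphere. Thus dimension reduction fails for polyharmonic maps, and the exponent $m-2k$ in Gastel's partial regularity theorem cannot be lowered by any fixed amount.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the size of the singular set of \emph{minimizing} polyharmonic maps. We start with the cases in which it is understood. Schoen and Uhlenbeck showed that a minimizing harmonic map on an $m$-dimensional domain has a singular set of dimension at most $m-3$ \cite{SU1}, and that it is smooth near the boundary if the data are smooth \cite{SU2}. For minimizing biharmonic maps the bound is $m-5$. It is due to Hong and Wang \cite{HW} for round spheres and to Scheven \cite{Sch} for all targets. Full boundary regularity was proved by Mazowiecka \cite{Maz}, see also \cite{AS}.

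These results share one method. A monotonicity formula (for biharmonic maps see \cite{CWY,Ang,Alt}) forces tangent maps to be homogeneous, and Federer's dimension reduction then gains a whole dimension over the bound given by small energy regularity. We ask whether this gain persists for energies of higher order.

Here is the setting. Let $\n$ be a smooth compact submanifold, without boundary, of a Euclidean space, and let $\Omega\subset\R^m$ be a bounded domain with $m>2k$. The (extrinsic) $k$-polyharmonic energy is
\[
 E(u)=E(u;\Omega)=\int_\Omega|\nabla^ku|^2\,dx .
\]
A map $u\in W^{k,2}(\Omega,\n)$ is \emph{minimizing $k$-polyharmonic} if $E(u)\le E(v)$ whenever $v\in W^{k,2}(\Omega,\n)$ and $v-u\in W^{k,2}_0$. For $k=1,2$ these are the minimizing harmonic and biharmonic maps. By $\sing u$ we denote the complement of the largest open set on which $u$ is smooth.

In the critical dimension $m=2k$ all weakly polyharmonic maps are smooth \cite{GS,GSZ}. Much less is known above it. Angelsberg and Pumberger \cite{AP} obtained regularity under additional integrability assumptions, and Blatt \cite{Bl} found monotonicity formulas for $k=3$ in a restricted range of dimensions. The result closest to ours is that of Gastel \cite{Ga}: every minimizer satisfies
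\begin{equation}\label{eq:gastel}
 \mathcal H^{m-2k}(\sing u)=0\qquad\text{if }\ \pi_1(\n)=\dots=\pi_{2k-1}(\n)=0 .
\end{equation}
The cases $k=1,2$ suggest that the optimal statement should be
\begin{equation}\label{eq:expected}
 \dim_{\mathcal H}\sing u\le m-2k-1 .
\end{equation}
One might hope that the missing monotonicity formula is only a technical obstacle. For instance, full boundary regularity for the Oseen--Frank energy was recently proved without one \cite{DFWW}. The analogue of \eqref{eq:expected} for anisotropic energies of first order is discussed in \cite{CL}.

{\bf Statement of result.}
We show that \eqref{eq:expected} fails for the polyharmonic energy itself, on a flat ball and for a target covered by \eqref{eq:gastel}.

\begin{theorem}\label{thm:main}
For every $\ve>0$ there is a constant $C_\ve$ with the following property. Let $k\ge C_\ve$ and $m\ge 2k+C_\ve\log k$. Then there are a smooth submanifold $\n$ of a Euclidean space, diffeomorphic to a sphere of dimension greater than $2k$, and a minimizing $k$-polyharmonic map $u\in W^{k,2}(B^m,\n)$ such that
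\[
 \dim_{\mathcal H}\sing u>m-2k-\ve .
\]
If in addition $m\le k^2$, then $u$ can be taken smooth near $\partial B^m$, with $\sing u$ a self-similar Cantor set at each point of which $u$ is discontinuous.
\end{theorem}

We do not decide whether \eqref{eq:expected} holds for small $k\ge3$, nor whether $m-2k$ can be approached with $k$ fixed.

The construction rests on a property of the operator $(-\Delta)^k$. For large $k$ there are maps on $\R^m\setminus\{0\}$ which are stationary for domain variations and whose amplitude \emph{decays} at infinity like $|x|^{-\alpha}$, with $2\alpha$ almost equal to $m-2k$. Their rescaled energy grows towards the center, against the direction of the usual monotonicity formulas. We cut such a map off, make it almost affine near the center, and plant there many small copies of it along a plane of dimension $m-2k+5$. Each copy starts with a negligible amplitude and regains full size before it splits again. The forces created by the cut-offs can be cancelled exactly, and the image of the resulting map lies in a smooth manifold.

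For a single copy, minimality comes from the Hardy--Rellich inequality, as for the equator map in \cite{JK,FMR}. This argument does not apply to the whole map, because a competitor can move the small copies at little cost. We therefore compare each competitor with a map whose copies have been moved accordingly, one generation after another. The new centers are found by Lipschitz truncation \cite{AF}.

The idea of designing the target in order to produce a prescribed singular behavior goes back to White \cite{Wh}; compare Simon's minimal hypersurfaces with prescribed singular sets \cite{Si}. To cancel small forces we adapt Nash's use of free maps \cite{Nash}.

{\bf Outline of the article.}
Section \ref{s:facts} collects facts on the polyharmonic operator. In Section \ref{s:profile} we construct the decaying stationary map, and in Section \ref{s:map} the singular map. In Section \ref{s:min} we prove minimality and Theorem \ref{thm:main}. Two auxiliary proofs are given in Appendix \ref{app}.

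{\bf Notation.}
We write $B_r(a)$ for open balls in $\R^m$, $B_r=B_r(0)$, and
\[
 s=m-2k,\qquad L=(-\Delta)^k,\qquad \A=\{\tfrac13\le|x|\le3\}.
\]
Complex vectors are regarded as real ones, and all norms of tensors are Euclidean. We fix $\kappa\in(0,\frac1{10}]$, put $\alpha=(1-\kappa)s/2$, and assume that
\begin{equation}\label{eq:standing}
 \min(k,s)\ge C_\kappa\log m
\end{equation}
with $C_\kappa$ sufficiently large. In particular $k$, $s$ and $m$ are large. The constants $C_0,c_0$ are absolute, while $C,c$ may depend on $\kappa,k,m$. Further dependences are shown by subscripts.

\section{Facts on the polyharmonic operator}\label{s:facts}

We use the Hardy--Rellich inequality with its sharp constant, see \cite{Ya}.

\begin{theorem}\label{thm:hardy}
Let $H=\prod_{j=0}^{k-1}(\frac s2+2j)^2$. Then $H\int|f|^2|x|^{-2k}\le\int|\nabla^kf|^2$ for all $f$ in the homogeneous space $\dot W^{k,2}(\R^m)$.
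\end{theorem}

The \emph{force} of a smooth vector-valued map $U$ is the vector field
\[
 \F(U)=(LU\cdot\partial_1U,\dots,LU\cdot\partial_mU).
\]
It vanishes exactly when $U$ is stationary for domain variations. It is additive, $\F(U,U')=\F(U)+\F(U')$, and is unchanged when $U$ is composed with a linear isometry.

The force is the divergence of a symmetric tensor. Indeed, put
\begin{multline}\label{eq:stress}
 T(U)=\frac{(-1)^k}4\Big[(\Delta_x^k+\Delta_y^k)\,\mathrm{Id}\\
 -(\nabla_x-\nabla_y)^{\otimes2}\sum_{i+j=k-1}\Delta_x^i\Delta_y^j\Big]\,U(x)\cdot U(y)\Big|_{y=x}.
\end{multline}
Differentiation along the diagonal is $\nabla_x+\nabla_y$, and $(\nabla_x-\nabla_y)\cdot(\nabla_x+\nabla_y)=\Delta_x-\Delta_y$. Hence $\Div T(U)=\F(U)$.

A compactly supported vector field $F$ is \emph{balanced} if $\int F=0$ and $\int(x_iF_j-x_jF_i)=0$ for all $i,j$. Radial fields, and divergences of compactly supported symmetric tensors, are balanced. A map is \emph{free} if at each point its partial derivatives of orders $0,\dots,2k$ are linearly independent. The next lemma is proved in Appendix \ref{app}.

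\begin{lemma}\label{le:absorb}
Let $\mathcal K\subset C^\infty(\A,\R^q)$ be a compact set of free maps and $\mathcal V$ a neighborhood of $0$ in $C^\infty(\A,\R^q)$. Let $F$ be a balanced field supported in the interior of $\A$. If $G$ is sufficiently close to $\mathcal K$ and $F$ is sufficiently close to $0$, both in $C^\infty$, then
\[
 \F(G+\eta)=\F(G)+F
\]
for some $\eta\in\mathcal V$ which vanishes to infinite order on $\partial\A$.
\end{lemma}

Write $t=\log|x|$ and $\omega=x/|x|$. From $-\Delta(|x|^\lambda\omega)=(1-\lambda)(\lambda+m-1)|x|^{\lambda-2}\omega$ we get, for a vector-valued function $f(t)$,
\begin{equation}\label{eq:radial}
 L(f\otimes\omega)=|x|^{-2k}P(\partial_t)f\otimes\omega,\qquad
 \F(f\otimes\omega)=|x|^{-2k-1}\big(P(\partial_t)f\cdot f'\big)\,\omega,
\end{equation}
where
\[
 P(\lambda)=\prod_{j=0}^{k-1}(2j+1-\lambda)(\lambda+s+2j+1).
\]
For $f=e^{\lambda t}$ with $\lambda=\sigma+i\tau$ we have $P(\partial_t)f\cdot f'=q(\lambda)e^{2\sigma t}$, where $q(\lambda)=\operatorname{Re}(\bar\lambda P(\lambda))$. The following lemma is the reason for taking $k$ large.

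\begin{lemma}\label{le:symbol}
Let $\sigma\in[-\alpha,2]$.
\begin{enumerate}
\item[(a)] $|P(\sigma+i\tau)|\le m^{-3}H$ for all $\tau\in[0,\kappa s/4]$.
\item[(b)] There are $\tau_\pm\in[0,\kappa s/4]$ with $\pm q(\sigma+i\tau_\pm)>\max_{0\le\tau\le1}|q(\sigma+i\tau)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d_j=\frac s2+2j+1$, $t_j=(s/2d_j)^2\in(0,1)$ and $\zeta=1+2\lambda/s$. Then
\[
 P(\lambda)=\prod_jd_j^2(1-t_j\zeta^2),\qquad
 \frac1H\prod_jd_j^2\le\prod_j\frac{d_j}{d_j-2}\le m,\qquad
 \Sigma:=\sum_jt_j\ge\frac{\min(k,s)}{64}.
\]
The point $\zeta$ lies in the rectangle $[\kappa,1.05]\times[0,\kappa/2]$. There $|\zeta|^2<\frac65\le2\cos(2\arg\zeta)$, which means that $|1-\zeta^2|<1$. So $|1-\zeta^2|\le1-c'$ with $c'>0$ depending only on $\kappa$, and $|1-t_j\zeta^2|\le1-c't_j$ by convexity. Thus $|P|\le me^{-c'\Sigma}H$, and (a) follows from \eqref{eq:standing}.

For $\tau>0$ each factor $1-t_j\zeta^2$ has argument in $(-\pi,0)$, and the sum of these arguments is a continuous branch of $\arg P$. At $\tau=\kappa s/4$ we have $\operatorname{Im}\zeta^2\ge\kappa^2$, so $\arg P\le-\kappa^2\Sigma$. At $\tau=1$ the $j$-th argument is at least $\arg(2j+1-\lambda)$, which for $j\ge1$ is at least $-1/(2j-1)$. There $\arg P\ge-\pi-1-\log k$. By \eqref{eq:standing}, the argument of $\bar\lambda P(\lambda)$ changes by more than $3\pi$ on $[1,\kappa s/4]$. Hence $\bar\lambda P(\lambda)$ is real and positive at some $\tau_+>1$, and real and negative at some $\tau_->1$. Since $P$ has real roots, $|\lambda P(\lambda)|$ is strictly increasing in $\tau\ge0$. This gives (b).
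\end{proof}

\section{A stationary map that decays at infinity}\label{s:profile}

\begin{proposition}\label{pr:profile}
There is a smooth function $A(r)>0$ with $|rA'|\le mA$, equal to $r^2$ for $r\le3$ and to a multiple of $r^{-\alpha}$ for large $r$, such that the following holds. For every $R\ge1$ there is a smooth map $Y=(Y',Y'')$ from $\R^m\setminus\{0\}$ to a Euclidean space, with $Y''$ independent of $R$, which satisfies, with $A=A(|x|)$:
\begin{enumerate}
\item[(a)] $\F(Y)=0$.
\item[(b)] $|LY|\le2m^{-3}HA|x|^{-2k}$, and $|\partial_h^lY|\le C_0m^lA|x|^{-l}$ for unit vectors $h$ and $l\le2$. Moreover $|\nabla^lY|\le C_lA|x|^{-l}$ for all $l$.
\item[(c)] $Y'=A\mathbf e$, where $|\mathbf e|=1$ and
\[
 \mathbf e(x)\cdot\mathbf e(y)\le1-c_0\min\Big(1,\frac{|y-x|^2}{|x|^2}\Big)\qquad\text{if }\ \frac1{2R}\le\frac{|y|}{|x|}\le2R .
\]
\item[(d)] $Y''$ is free on $\A$. On $B_3$, and outside a ball independent of $R$, the map $Y$ is equivariant under an orthogonal representation of $O(m)$.
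\end{enumerate}
\end{proposition}

\begin{proof}
\textsc{Step 1: Two auxiliary maps.}
Let $\tau_l'$ and $w_l>0$ be the nodes and weights of a Gauss quadrature on $[0,1]$ which is exact up to degree $2k+1$ at least. Put
\[
 \gamma(t)=\big(\sqrt{w_l}\,e^{i\tau_l't}\big)_l,\qquad \mathbf e=\gamma(t)\otimes\omega .
\]
As the number of nodes grows, $\gamma(t)\cdot\gamma(t+h)=\sum w_l\cos(\tau_l'h)$ tends to $h^{-1}\sin h$ in $C^2_{loc}$. With enough nodes it lies between $-\frac12$ and $1-\frac1{10}\min(1,h^2)$ for $|h|\le\log 2R$. This gives the inequality in (c). By \eqref{eq:radial} and the exactness of the quadrature, the force of $A(|x|)\mathbf e$ does not depend on the number of nodes, whatever $A$ is. The derivatives of $\gamma$ are bounded by $1$.

Next let $\Gamma=(e^{ilt}\omega^{\otimes j})_{0\le l,j\le2k}$. Linear combinations of its components realize every $2k$-jet at every point. So $\Gamma$ is free, and so is its product with a positive function. Dilations and orthogonal maps of $\R^m$ act on $\Gamma$ by orthogonal maps. Therefore $\F(A(|x|)\Gamma)$ is radial, and
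$\F(|x|^\sigma\Gamma)=q_\Gamma(\sigma)|x|^{2\sigma-2k-1}\omega$
for a polynomial $q_\Gamma$.

\textsc{Step 2: An approximate solution.}
For small $\mu>0$ there are finitely many $\tau_l\in[0,\kappa s/4]$ and smooth real functions $b_l$ on $[-\alpha,2]$ such that
\begin{equation}\label{eq:balance}
 \sum_lb_l(\sigma)^2=1,\qquad
 \int_0^1q(\sigma+i\tau)\,d\tau+\sum_lb_l(\sigma)^2q(\sigma+i\tau_l)+2\mu^2q_\Gamma(\sigma)=0 .
\end{equation}
Indeed, by Lemma \ref{le:symbol}(b) and compactness, $[-\alpha,2]$ is covered by finitely many intervals on each of which \eqref{eq:balance} can be solved with two fixed frequencies and positive weights. We combine these solutions by a partition of unity consisting of squares of smooth functions.

Fix a smooth $\sigma_*\colon\R\to[-\alpha,2]$, equal to $2$ on $(-\infty,1]$ and to $-\alpha$ on $[2,\infty)$. For large $n$ put $\sigma(t)=\sigma_*(t/n)$, $A(e^t)=\exp\int_0^t\sigma$, and
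\[
 \widetilde Y=A\,\Big(\mathbf e,\ \big(b_l(\sigma(t))e^{i\tau_lt}\big)_l\otimes\omega,\ \mu\Gamma,\ \mu\Gamma\Big).
\]
Every derivative falling on $\sigma(t)$ gives a factor $1/n$. By \eqref{eq:radial} and Lemma \ref{le:symbol}(a), $\widetilde Y$ satisfies (b), with $\frac32$ in place of the factor $2$, once $\mu$ is fixed small and $n$ is large. By \eqref{eq:balance},
\[
 \F(\widetilde Y)=A^2|x|^{-2k-1}r_n(t)\,\omega ,
\]
where $r_n$ is supported in $[n,2n]$ and tends to $0$ uniformly with all derivatives.

\textsc{Step 3: Correction.}
Take a radial partition of unity which is invariant under dilation by $3$. It splits $-\F(\widetilde Y)$ into finitely many radial fields supported in the interiors of the annuli $3^i\A$. Rescale $3^i\A$ to $\A$ and divide the map by $A(3^i)$. As $n\to\infty$, uniformly in $i$, the field tends to $0$, and $\mu A\Gamma$ approaches, up to an orthogonal map, the compact set $\{\mu|x|^\sigma\Gamma:-\alpha\le\sigma\le2\}$. We apply Lemma \ref{le:absorb} to the first copy of $\mu A\Gamma$ for even $i$ and to the second copy for odd $i$. Annuli of equal parity have disjoint interiors, so the corrected map $Y$ has no force. For large $n$ the corrections are small enough to preserve (b). We fix such an $n$, and let $Y''$ consist of all components except $A\mathbf e$.
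\end{proof}

\section{The singular map}\label{s:map}

We use a large parameter $\rho$ and a parameter $\delta$ which is small depending on $\rho$. Put
\[
 R=\delta^{-\frac{5+\kappa}{2\alpha}},\qquad\theta=\frac\delta R,\qquad
 \E=\delta^{s+5+\kappa}=\delta^sR^{-2\alpha}=\theta^sR^{s-2\alpha}.
\]
Let $a_1,\dots,a_J$ be the points of $(20\delta\Z)^{s+5}\times\{0\}$ in $B_{1/4}$, and let $S_jy=a_j+\theta y$. The number $\E$ will be the order of the energy of a copy planted at $a_j$. Since $2\alpha<s$,
\begin{equation}\label{eq:count}
 c\delta^{-s-5}\le J\le C\delta^{-s-5},\qquad J\theta^s\le J\E\le C\delta^\kappa .
\end{equation}
Suppose that points $x_i$ satisfy $|x_i-x_j|\ge\frac12|a_i-a_j|$. Then the measure
\[
 \nu=\delta^{s+5-m}\sum_i\mathbf 1_{B_{4\delta}(x_i)}\,dx
\]
gives mass at most $C\min(r,1)^{s+5}$ to each ball of radius $r$. Consequently
\begin{equation}\label{eq:frostman}
 \sup_x\int|x-y|^{-s-l}\,d\nu(y)\le C\qquad(0\le l\le4).
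\end{equation}

\subsection{Cancelling the forces}
Fix a smooth function $\chi$ of $|x|$, the same in all dimensions, with $\mathbf 1_{B_1}\le\chi\le\mathbf 1_{B_2}$, and put $\chi_r=\chi(\cdot/r)$. With $Y$ from Proposition \ref{pr:profile} let
\[
 Y_0=(\chi_R-\chi)\,\rho^{3/2}\,Y(\cdot/\rho),\qquad A_\rho(x)=\rho^{3/2}A(|x|/\rho).
\]
Note that $A_\rho=\rho^{-1/2}|x|^2$ on $B_{3\rho}$. The force of $Y_0$ is radial and is supported in the two shells where we cut off. Thus
\[
 \F(Y_0)=\nabla\psi_0+\nabla\psi_\infty .
\]
Here $\psi_0$ is constant on $B_1$ and vanishes outside $B_2$, while $\psi_\infty$ is constant on $B_R$ and vanishes outside $B_{2R}$. For $1\le j\le J$ put $\psi_j=\theta^{-2k}\psi_\infty\circ S_j^{-1}$, and let $\psi=\psi_0+\psi_1+\dots+\psi_J$. We have
\begin{equation}\label{eq:psi}
 |\psi_0|+|\nabla\psi_0|\le C/\rho,\qquad
 |\psi_j|+\delta|\nabla\psi_j|\le C_\rho\,\E\delta^{-m}\,\mathbf 1_{B_{2\delta}(a_j)} .
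\end{equation}

\begin{lemma}\label{le:phi}
There is a smooth map $\vp\colon\R^m\to\R^m$ with $\F(\vp)=-\nabla\psi$ and $\|\vp-\id\|_{C^3(\R^m)}\le C/\rho$.
\end{lemma}

\begin{proof}
Let $\mathcal G=c|x|^{-s}$ be the fundamental solution of $L$. We look for $\vp=\id+\eta$ with
\[
 \eta=-\mathcal G*\big((\mathrm{Id}+\nabla\eta)^{-T}\nabla\psi\big).
\]
For a matrix field $G$, one integration by parts together with \eqref{eq:frostman} and \eqref{eq:psi} gives
\[
 \|\mathcal G*(G\nabla\psi)\|_{C^3}\le(C\rho^{-1}+C_\rho\delta^\kappa)\|G\|_{C^1}.
\]
So the contraction principle applies in a small ball of $C^3$. The solution is smooth by elliptic regularity.
\end{proof}

We may assume that $\vp-\id$ is bounded by $\frac1{100}$ and is $\frac1{100}$-Lipschitz. In particular $\vp$ is a diffeomorphism. It is polyharmonic outside $B_2$ and in each ball $B_\delta(a_j)$.

Fix a smooth $g\colon[0,1]\to[0,1]$ with $g(0)=0$ and $g=1$ on $[\frac13,1]$. Put
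\[
 \beta=\chi_\rho-\sum_j\chi_\rho\circ S_j^{-1},\qquad\Xi=\big(g(\beta)\vp,\ \beta\big).
\]
Then $0\le\beta\le1$, and
\begin{equation}\label{eq:beta}
 \beta\circ S_j=1-\chi_\rho\ \text{ on }B_{4R},\qquad\beta=\chi_\rho\ \text{ outside }B_{1/2}.
\end{equation}
Interior estimates for polyharmonic functions give
\begin{equation}\label{eq:Xi}
 |\nabla^l\Xi|+|\nabla^l(\Xi\circ S_j)|\le C_l\,\rho^{1-l}\quad\text{on }\rho\A .
\end{equation}

\begin{lemma}\label{le:total}
For $1\le j\le J$ there is a smooth map $Y_j=Y_0+\eta_j$ such that
\begin{equation}\label{eq:total}
 \F(Y_j)+\F(\Xi)+\F(\Xi\circ S_j)=0\quad\text{on }B_{4R}\setminus B_1 .
\end{equation}
The correction $\eta_j$ is supported in $\rho\A$ and affects only the components $Y''$. For $l\le2k$ we have $\rho^{l-3/2}\|\nabla^l\eta_j\|_\infty\to0$ as $\rho\to\infty$, uniformly in $j$ and $\delta$.
\end{lemma}

\begin{proof}
With $Y_0$ in place of $Y_j$, the left-hand side of \eqref{eq:total} is a field $F$ supported in $\{\rho\le|x|\le2\rho\}$, by Lemma \ref{le:phi}. Extended by zero, it is given on $B_R$ by
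\[
 F=\Div\Big(T\big(g(\chi_\rho)\vp,\chi_\rho\big)+\psi\,\mathrm{Id}+T(\Xi\circ S_j)-T(\vp\circ S_j)\Big).
\]
The tensor has compact support in $B_R$, so $F$ is balanced. Rescale $\rho\A$ to $\A$ and divide all maps by $\rho^{3/2}$. Then $Y_0$ becomes $Y$, and by \eqref{eq:Xi} the field $F$ becomes $O(1/\rho)$ in every $C^l$. We apply Lemma \ref{le:absorb} to $Y''$ and the negative of this field.
\end{proof}

\subsection{The manifold}
The copies must not merge in the target. We therefore record their ancestry in an additional variable, as in the construction of a solenoid. Let $\cZ$ be the open unit ball of $\R^J$, let $e_j$ be the standard basis, and put
\[
 Z_j(z)=\tfrac12e_j+\tfrac18z,\qquad\iota(z)=\frac{(2,z)}{\sqrt{4+|z|^2}} .
\]
The sets $Z_j(\cZ)$ are relatively compact in $\cZ$ and have mutual distances greater than $\frac13$. The map $\iota$ is bi-Lipschitz on $\cZ$ with absolute constants, and $\iota(z)\cdot\iota(z')>0$. For $y\in\R^m$ and $z\in Z_j(\cZ)$ define
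\begin{equation}\label{eq:U}
 U(y,z)=\big(g(\beta(y))\vp(y),\ \ \beta(y)\iota(z),\ \ Y_j(y)\otimes\iota(z)\big).
\end{equation}
We call the three entries the \emph{position}, the \emph{marker} and the \emph{profile}. The position of a vector $p$ of this form is denoted by $p_\pos$. For $|y|\le1$ the profile is zero, and \eqref{eq:U} then makes sense for all $z\in\cZ$. The map $U(\cdot,z)$ vanishes outside $B_{2R}$ and on the balls $S_iB_\rho$. If the marker is longer than $\frac13$, then the position is $\vp(y)$, and $(y,z)$ is a smooth function of $U(y,z)$.

Let $\R^\ell$ be the product of three copies of the target space of $U$. We write its points as $p=(p^\nu)_{\nu\in\Z_3}$; from now on $\nu$ denotes such an index. For $y\in B_1\setminus\bigcup_jS_j\overline B_{3/4}$ and $z\in\cZ$ let $\Psi_\nu(y,z)$ be the point with
\[
 p^\nu=U(y,z),\qquad p^{\nu+1}=\sum_jU\big(S_j^{-1}y,Z_j(z)\big),\qquad p^{\nu+2}=0 .
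\]
At most one term of the sum is nonzero. Observe that
\begin{equation}\label{eq:overlap}
 \Psi_\nu(S_jy,z)=\Psi_{\nu+1}(y,Z_j(z))\qquad\text{for }\tfrac34<|y|<1 .
\end{equation}
Let $\M$ be the union of the images of $\Psi_0,\Psi_1,\Psi_2$. Then $\|\M\|:=\sup_{p\in\M}|p|\le C_\rho$. If $p\in\M$ and $p^\nu\ne0$, then $p^\nu=U(y,z)$, where
\begin{equation}\label{eq:alt}
 \begin{aligned}
 &\text{either }\ |y|<1\ \text{ and }\ p=\Psi_\nu(y,z),\\
 &\text{or }\ |y|>\tfrac34,\ \ z\in Z_j(\cZ)\ \text{ and }\ p=\Psi_{\nu-1}(S_jy,Z_j^{-1}z).
 \end{aligned}
\end{equation}

\begin{lemma}\label{le:manifold}
$\M$ is a smooth embedded submanifold of $\R^\ell$.
\end{lemma}

\begin{proof}
By \eqref{eq:beta}, one of the markers of $\Psi_\nu(y,z)$ has length at least $\frac12$. As $Z_j(z)$ determines $j$ and $z$, we can recover $(y,z)$ smoothly from $\Psi_\nu(y,z)$. So each $\Psi_\nu$ is an embedding. It remains to check that each image is open in $\M$.

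Suppose that $\Psi_{\nu+1}(y_n,z_n)\to\Psi_\nu(y,z)$. Then $\beta(y)=0$, so $y=S_jy'$ with $|y'|>\frac34$ and $\beta(y')=1$. The entries with index $\nu+1$ show that $(y_n,z_n)\to(y',Z_j(z))$. By \eqref{eq:overlap} the sequence is eventually in the image of $\Psi_\nu$.

Suppose that $\Psi_\nu(y_n,z_n)\to\Psi_{\nu+1}(y,z)$. Then $\beta(y_n)\to0$, so $y_n=S_{j_n}y_n'$ with $|y'_n|>\frac34$ and $\beta(y_n')\to1$. Hence $y_n'\to y\in B_1$, and by \eqref{eq:overlap} the sequence is eventually in the image of $\Psi_{\nu+1}$.
\end{proof}

\subsection{The map}
For a word $I=(i_1,\dots,i_n)$ in the letters $1,\dots,J$ put $|I|=n$, $S_I=S_{i_1}\circ\dots\circ S_{i_n}$ and $z_I=Z_{i_n}\circ\dots\circ Z_{i_1}(0)$. The empty word is allowed. Define $u\colon B_{7/8}\to\R^\ell$ by
\begin{equation}\label{eq:u}
 u^\nu(x)=\sum_{|I|\equiv\nu\ (\mathrm{mod}\ 3)}U(S_I^{-1}x,z_I).
\end{equation}
The terms of each sum have disjoint supports. Let $K$ be the Cantor set with $K=\bigcup_jS_jK$.

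\begin{lemma}\label{le:u}
The map $u$ belongs to $W^{k,2}$. Outside $K$ it is smooth and takes values in a compact subset $\M'$ of $\M$. It is discontinuous at every point of $K$, and $\dim_{\mathcal H}K>s-7\kappa$.
\end{lemma}

\begin{proof}
An integration by parts gives $\int|\nabla^k\vp|^2=\int L\vp\cdot(\vp-\id)\le C\int|\psi|\le C$. Cutting $\vp$ off near $a_j$ costs at most $C_\rho\theta^s$. With Proposition \ref{pr:profile}(b) and \eqref{eq:count} we get $E(U(\cdot,z))\le C_\rho R^{s-2\alpha}$. Hence
\begin{equation}\label{eq:Estar}
 E_*:=\sup_zE(U(\cdot,z))\sum_{n\ge0}(J\theta^s)^n\le C_\rho R^{s-2\alpha},
\end{equation}
and $u\in W^{k,2}$.

Outside $K$ the sums \eqref{eq:u} are locally finite. For $x\notin K$ let $I$ be the longest word with $y=S_I^{-1}x\in B_{7/8}$. Then $u(x)=\Psi_{|I|}(y,z_I)$, and $(y,z_I)$ stays in a compact subset of the domain of $\Psi_{|I|}$. On $S_I(B_{7/8}\setminus B_{1/2})$ the marker with index $|I|$ has length $1$ and the other two vanish. So no representative of $u$ is continuous at a point of $K$.

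Finally, $\dim_{\mathcal H}K=\log J/\log(1/\theta)$ by \cite{Hu}. As $\delta\to0$ this tends to
\[
 \frac{2\alpha(s+5)}{2\alpha+5+\kappa}=s-\frac{6\kappa s}{(1-\kappa)s+5+\kappa}>s-7\kappa .\qedhere
\]
\end{proof}

\section{Minimality}\label{s:min}

We first consider a single copy, rescaled to unit size. Fix data $(\nu,j,z^-)$ with $\nu\in\Z_3$, $1\le j\le J$ and $z^-\in\cZ$. Put $z=Z_j(z^-)$ and, on $B_{4R}$,
\[
 U=U(\cdot,z),\qquad U^-=U(S_j\,\cdot\,,z^-).
\]
Thus $U$ is the copy and $U^-$ is its parent. For $p\in\R^\ell$ let
\[
 Q(x,p)=|p^{\nu-1}-U^-(x)|^2+\delta^{-2}\big|(p^{\nu-1}-U^-(x))_\pos\big|^2 .
\]

\begin{lemma}\label{le:pointwise}
If $\rho$ is large, there is $C_1=C_1(\rho)$ such that for all small $\delta$, all $p\in\M$ and $1\le|x|\le4R$,
\begin{multline}\label{eq:pointwise}
 2\,\big|LU(x)\cdot(p^\nu-U(x))+LU^-(x)\cdot(p^{\nu-1}-U^-(x))\big|\\
 \le\frac H{10}\frac{|p^\nu-U(x)|^2}{|x|^{2k}}+C_1R^{-2\alpha-2k}\,Q(x,p)\,\mathbf 1_{\{|x|\ge R\}} .
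\end{multline}
Moreover, if $|x|\ge3R$ and $Q(x,p)\le\frac1{100}$, then $p^\nu=0$.
\end{lemma}

\begin{proof}
Write $w=p^\nu-U(x)$ and $w^-=p^{\nu-1}-U^-(x)$. When $p$ corresponds to a point $(y,z')$ near $(x,z)$, we expand in $y-x$ and use $\iota(z)\cdot\iota(z')=1-O(|z'-z|^2)$. The linear terms are then the forces, which cancel by \eqref{eq:total}.

\textsc{Case 1: $1\le|x|\le2$.}
Here $LU^-=0$ and $|LU|\le C\rho^{-1/2}$. We claim that $|LU\cdot w|\le C\rho^{-1/2}|w|^2$, which suffices for large $\rho$. This is clear if $|w|\ge\frac1{10}$. Otherwise the marker and the position show that $p^\nu=U(y,z')$ with $|y-x|\le2|w|$ and $|z'-z|\le C_0|w|$. On $B_3$ all the maps $Y_i$ agree. The claim follows from Taylor's formula and \eqref{eq:total}.

\textsc{Case 2: $2\le|x|\le R$.}
Let $A_\rho=A_\rho(x)$, and let $dA_\rho$ be the length of the profile of $w$. By Proposition \ref{pr:profile}(b) and Lemma \ref{le:total}, for large $\rho$,
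\begin{equation}\label{eq:Yj}
 |LY_j(x)|\le3m^{-3}HA_\rho|x|^{-2k},\qquad|\partial_h^lY_j(y)|\le C_0m^lA_\rho|x|^{-l}
\end{equation}
whenever $l\le2$, $|h|=1$ and $|y-x|\le|x|/m$.

If the profile of $p^\nu$ vanishes, then $d\ge1$. Otherwise $p^\nu=U(y,z')$ with $1\le|y|\le2R$. The components of $p^\nu$ coming from $Y'$ form a nonnegative multiple of the unit vector $\mathbf e(y/\rho)\otimes\iota(z')$. For unit vectors $e,e'$ and $t\ge0$ one has $|te'-e|\ge\frac12|e'-e|$. So Proposition \ref{pr:profile}(c) gives
\begin{equation}\label{eq:sep}
 d\ge c_0\big(\min(1,|y-x|/|x|)+|z'-z|\big).
\end{equation}
We take $c_0\le1$. Note that the positions and markers of $LU$ and $LU^-$ vanish unless $\rho\le|x|\le2\rho$, and that $U^-$ has zero profile.

Suppose that $d\ge c_0/m$. By \eqref{eq:Yj}, the profile contributes at most $C_0m^{-2}H|x|^{-2k}A_\rho^2d^2$ to the left-hand side of \eqref{eq:pointwise}. Positions and markers are bounded by $C\rho$ on $\M$. By \eqref{eq:Xi} they contribute at most $C\rho^{2-2k}$, and only where $A_\rho^2\ge\rho^3$. This is at most $C\rho^{-1}|x|^{-2k}A_\rho^2d^2$.

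Suppose that $d<c_0/m$. By \eqref{eq:sep}, $|y-x|\le|x|/m$ and $z'\in Z_j(\cZ)$. By \eqref{eq:alt}, $p^{\nu-1}=U(S_jy,Z_j^{-1}z')$. We expand all entries, and the linear terms cancel. By \eqref{eq:Xi}, \eqref{eq:Yj} and \eqref{eq:sep}, the remainder is at most
\[
 \big(C_0m^{-1}H+C\rho^{-1}\big)\,|x|^{-2k}A_\rho^2d^2 .
\]
Since $A_\rho d\le|w|$ and $m,\rho$ are large, \eqref{eq:pointwise} holds in both situations.

\textsc{Case 3: $R\le|x|\le4R$.}
Here $LU$ has only a profile and $LU^-$ only a position, with
\[
 |LU|\le C_\rho R^{-\alpha-2k},\qquad|LU^-|\le C_\rho\delta^{-1}R^{-2\alpha-2k}
\]
by \eqref{eq:psi}. If $Q>\frac1{100}$, then \eqref{eq:pointwise} follows from Young's inequality.

Let $Q\le\frac1{100}$. The marker and the position of $p^{\nu-1}$, together with \eqref{eq:alt}, show that $p=\Psi_{\nu-1}(S_jy,z'')$ with
\[
 |y-x|\le2RQ^{1/2}\le R/5,\qquad|z''-z^-|\le C_0Q^{1/2}.
\]
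Thus $p^\nu=U(y,Z_j(z''))$, which vanishes if $|x|\ge3R$. Between $x$ and $y$ we have $|\nabla^lY_j|\le C_\rho R^{-\alpha-l}$ for $l\le2$, and $|\nabla^2(\vp\circ S_j)|\le C\theta^2$. By Taylor's formula and \eqref{eq:total}, $|LU\cdot w+LU^-\cdot w^-|\le C_\rho R^{-2\alpha-2k}Q$.
\end{proof}

\emph{We now fix $\rho$ and allow $C$ to depend on it.} Let $v\in W^{k,2}(B_{4R},\R^\ell)$ with $|v|\le\|\M\|$. We do not require $v$ to take values in $\M$. Put
\begin{gather*}
 \B(v)=\{x\in B_{4R}:v(x)\notin\M\},\qquad X=R^{-m}\int_{B_{4R}\setminus B_R}Q(x,v(x))\,dx,\\
 \Lambda=\int_{B_{4R}}LU^-\cdot(v^{\nu-1}-U^-)\,dx,\qquad\Phi=2\Lambda+C_1R^{s-2\alpha}X .
\end{gather*}

Fix $\zeta\in C_c^\infty(B_4,[0,1])$ with $\zeta=1$ on $B_3$. There is $\ve_0=\ve_0(k,m)\in(0,1)$ such that
\begin{equation}\label{eq:shell}
 \|\nabla^k(\zeta f)\|_{L^2(B_4\setminus B_3)}\le2\|\nabla^kf\|_{L^2(B_4\setminus B_3)}
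\end{equation}
for each $f\in W^{k,2}(B_4\setminus B_3)$ that vanishes outside a set of measure $100\ve_0$. Indeed, by Rellich's theorem the ratio $\|f\|_{W^{k-1,2}}/\|\nabla^kf\|_{L^2}$ for such scalar functions tends to $0$ with $\ve_0$. We call $v$ \emph{good} for the data $(\nu,j,z^-)$ if
\[
 X+R^{-m}|\B(v)|\le\ve_0 .
\]

The next lemma passes from one generation to the following one. It says that the energy of $v^\nu$ pays for the copy $U$, and also for all descendants at those places where $v$ ceases to be good.

\begin{lemma}\label{le:generation}
Let $\delta$ be small and let $v$ be good for $(\nu,j,z^-)$. Then there are points $x_1,\dots,x_J$ such that the balls $B_{4\delta}(x_i)\subset B_{1/2}$ are disjoint and the following holds. Put $D=B_{4R}\setminus\bigcup_iB_\theta(x_i)$. Consider the maps $v_i=v(x_i+\theta\,\cdot)$ with the data $(\nu+1,i,z)$, and let $X_i,\Lambda_i,\Phi_i$ be the associated quantities. Then
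\begin{equation}\label{eq:generation}
 \int_D|\nabla^kv^\nu|^2+\Phi+C_\delta|\B(v)|\ \ge\ E(U)+\theta^s\sum_{v_i\text{ good}}\Phi_i+\theta^s\sum_{v_i\text{ not good}}E_* .
\end{equation}
\end{lemma}

\begin{proof}
\textsc{Step 1: The new centers.}
Let $\phi_\delta=\delta^{-m}\phi(\cdot/\delta)$, where $\phi\in C_c^\infty(B_2\setminus\overline B_1)$ is nonnegative with integral $1$. On $B_3$ put $W=(v^\nu_\pos-\vp)*\phi_\delta$. With $M$ the Hardy--Littlewood maximal operator, let
\[
 G=\big\{x\in B_1:M\big(\mathbf 1_{B_3}(|W|+|\nabla W|)\big)(x)\le c_1\big\}.
\]
For small $c_1=c_1(m)$, the restriction $W|_G$ is bounded by $\frac1{100}$ and is $\frac1{100}$-Lipschitz, see \cite{AF}. Extend it to a map $W'$ on $\R^m$ with the same bounds (take $W'=0$ if $G$ is empty). Define $x_i$ and $b_i$ by
\begin{equation}\label{eq:centers}
 \vp*\phi_\delta(x_i)+W'(x_i)=\vp*\phi_\delta(a_i),\qquad b_i=a_i-x_i .
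\end{equation}
The contraction principle gives a unique solution, and
\[
 |b_i|\le2|W'(x_i)|\le\tfrac1{50},\qquad|b_i-b_l|\le\tfrac12|a_i-a_l| .
\]
So the balls $B_{4\delta}(x_i)$ are disjoint and lie in $B_{1/2}$. Moreover \eqref{eq:frostman} applies to the points $a_i-tb_i$ for each $t\in[0,1]$.

Let $U^\circ$ be $U$ with $\beta$ replaced by $\chi_\rho$, so that $U^\circ=(\vp,\iota(z),0)$ on $B_1$. Then $U=U^\circ-\sum_ih_i$, where $h_i$ vanishes outside $B_{2\rho\theta}(a_i)$ and equals $U^\circ$ on $B_{\rho\theta}(a_i)$. We compare $v^\nu$ with
\[
 \widetilde U=U^\circ-\sum_ih_i(\cdot+b_i),
\]
and put
\[
 w=v^\nu-\widetilde U\ \text{ on }D,\qquad\D=\int_D|\nabla^kw|^2 .
\]
We extend $w$ into each $B_\theta(x_i)$ so that the $L^2$ norms of $w$ and of $\nabla^kw$ on this ball are at most $C$ times the respective norms on $B_{2\theta}(x_i)\setminus B_\theta(x_i)$. Finally, on $B_{4\delta}(x_i)$ let
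\[
 w_i=w+U^\circ-U^\circ(\cdot+b_i).
\]
Outside $B_\theta(x_i)$ we have $w_i=v^\nu-U(\cdot+b_i)$. Therefore
\begin{equation}\label{eq:children}
 \begin{gathered}
 \theta^s\Lambda_i=\int_{B_{4\delta}(x_i)}LU(\cdot+b_i)\cdot w_i,\\
 X_i\le\delta^{-m}\int_{B_{4\delta}(x_i)}\big(|w_i|^2+\delta^{-2}|w_{i,\pos}|^2\big).
 \end{gathered}
\end{equation}

\textsc{Step 2: The Hardy--Rellich inequality.}
We claim that
\begin{equation}\label{eq:hardyD}
 H\int_{B_{3R}\setminus B_1}\frac{|w|^2}{|x|^{2k}}\le5\D,\qquad\|w\|^2_{W^{k,2}(B_5)}\le C\D .
\end{equation}
On $B_{4R}\setminus B_{3R}$ we have $w=v^\nu$. By the last statement of Lemma \ref{le:pointwise} and the goodness of $v$, it vanishes there outside a set of measure $100\ve_0R^m$. Let $\hat w=\zeta(\cdot/R)w$, and write $\nabla^k\hat w=f+f'$, where $f'$ is the part on $\bigcup_iB_\theta(x_i)$. By \eqref{eq:shell}, $\|f\|_2^2\le4\D$, while $\|f'\|_2^2\le C\D$. Theorem \ref{thm:hardy} and interpolation give the second estimate in \eqref{eq:hardyD}.

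For the first, write $\hat w=(-1)^k\nabla^k\mathcal G*(f+f')$. The operator $f\mapsto\nabla^k(\nabla^k\mathcal G*f)$ has norm $1$ on $L^2$, so we apply Theorem \ref{thm:hardy} to the term with $f$. For $|x|\ge1$ the term with $f'$ is at most $C|x|^{k-m}(J\theta^m\D)^{1/2}$. Since $J\theta^m\to0$, the claim follows.

Both $LU$ and $LU^-$ vanish for $|x|\ge2R$, and $LU^-$ vanishes on $B_1$. We integrate \eqref{eq:pointwise} with $p=v(x)$ over $B_{2R}\setminus B_1$, using on $\B(v)$ only the boundedness of $v$. With \eqref{eq:hardyD} this gives
\begin{equation}\label{eq:own}
 2\int_{|x|\ge1}LU\cdot w+\Phi\ge-\tfrac12\D-C_\delta|\B(v)| .
\end{equation}

\textsc{Step 3: A trace estimate.}
Put $\Theta=\mathbf 1_{B_4}(|w|+|\nabla w|+|\nabla^2w|)$ and
\[
 N_i^2=\delta^{-m}\int_{B_{4\delta}(x_i)}(M\Theta)^2+\delta^{-m}\int_0^1\int_{B_{4\delta}(a_i-tb_i)}(M\Theta)^2\,dx\,dt .
\]
Let $\mathcal J_l$ be the Bessel kernel of order $l$. By \eqref{eq:hardyD}, $\Theta\le\mathcal J_{k-2}*F$ for some $F\ge0$ with $\|F\|_2^2\le C\D$. Hence $M\Theta\le\mathcal J_{k-2}*MF$. Now $\mathcal J_{k-2}*\mathcal J_{k-2}=\mathcal J_{2k-4}\le C|x|^{-s-4}$. By \eqref{eq:frostman} and Schur's test, convolution with $\mathcal J_{k-2}$ is bounded from $L^2(dx)$ to $L^2$ of each measure in \eqref{eq:frostman}. Thus
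\begin{equation}\label{eq:trace}
 \sum_i\E N_i^2\le C\delta^\kappa\D .
\end{equation}

Next we show that
\begin{equation}\label{eq:Ni}
 |b_i|\le CN_i,\qquad\min(1,X_i)\le CN_i^2 .
\end{equation}
On $B_4$ the function $v^\nu_\pos-\vp-w_\pos$ is supported in the balls $B_{2\rho\theta}(x_l)$, and has $L^1$ norm at most $C\theta^m$ on each of them. So $W-w_\pos*\phi_\delta$ has $C^1(B_3)$ norm at most $CR^{-m}/\delta\le C\delta^4$. It vanishes at every $x_i$, because $\phi$ is supported in an annulus.

If $x_i\notin G$, it follows that $M(\Theta*\phi_\delta)(x_i)\ge c_1/2$. The left-hand side is at most $C\inf_{B_\delta(x_i)}M\Theta$. Thus $N_i\ge c$, and \eqref{eq:Ni} holds.

If $x_i\in G$, then $W'(x_i)=W(x_i)=w_\pos*\phi_\delta(x_i)$. This gives $|b_i|\le CN_i$, and by \eqref{eq:centers} also $w_{i,\pos}*\phi_\delta(x_i)=0$. Since $\|w_i-w\|_{C^1}\le C|b_i|$, Poincar\'e's inequality and \eqref{eq:children} yield $X_i\le CN_i^2$.

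\textsc{Step 4: Expansion of the energy.}
On $B_1$ we have $LU^\circ=\sum_if_i$, where $f_i$ has position $-(\nabla\vp)^{-T}\nabla\psi_i$ and no other entries. The supports of $f_l$ and $h_i$ are disjoint, so
\[
 E(\widetilde U)=E(U)-2\sum_i\int LU^\circ\cdot h_i(\cdot+b_i).
\]
For the same reason,
\[
 \int Lh_i(\cdot+b_i)\cdot w_i=\int Lh_i(\cdot+b_i)\cdot w+\int LU^\circ\cdot h_i(\cdot+b_i).
\]
We expand $|\nabla^k(\widetilde U+w)|^2$, integrate by parts on $B_{4R}$, and use these two identities and \eqref{eq:children}. The result is
\begin{equation}\label{eq:expansion}
 \int_D|\nabla^kv^\nu|^2=E(U)+\D+2\int_{|x|\ge1}LU\cdot w+2\theta^s\sum_i\Lambda_i+\mathcal R_1-\mathcal R_2,
\end{equation}
where
\begin{align*}
 \mathcal R_1&=2\sum_i\int f_i\cdot\big(w-w(\cdot-b_i)+U^\circ-U^\circ(\cdot-b_i)\big),\\
 \mathcal R_2&=\sum_i\int_{B_\theta(x_i)}\big(|\nabla^k\widetilde U|^2+2\nabla^k\widetilde U\cdot\nabla^kw\big).
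\end{align*}
By \eqref{eq:psi} and an integration by parts,
\begin{equation}\label{eq:fi}
 \Big|\int f_i\cdot\xi\Big|\le C\E\delta^{-m}\int_{B_{2\delta}(a_i)}(|\xi|+|\nabla\xi|)\qquad\text{for all }\xi\in W^{1,1}.
\end{equation}
The function $\vp-\vp(\cdot-b_i)-\nabla\vp\,b_i$ has $C^1$ norm at most $C|b_i|^2$. The linear part $\nabla\vp\,b_i$ contributes $-2\int\nabla\psi_i\cdot b_i=0$ to $\mathcal R_1$. Writing $w-w(\cdot-b_i)=\int_0^1\nabla w(\cdot-tb_i)\,b_i\,dt$, we obtain from \eqref{eq:trace}, \eqref{eq:Ni} and \eqref{eq:fi} that
\[
 |\mathcal R_1|\le C\sum_i\E\big(|b_i|N_i+|b_i|^2\big)\le C\delta^\kappa\D .
\]
On $B_1$ we have $\delta^{2k}|L\vp|\le CR^{-2\alpha}/\delta\le C\delta$. Interior estimates on balls of radius $\delta$ therefore give $|\nabla^{k+1}\vp|\le C\delta^{-k}$ on $B_{1/2}$. On $B_\theta(x_i)$ we have $\widetilde U=U^\circ-U^\circ(\cdot+b_i)$, so
\[
 \int_{B_\theta(x_i)}|\nabla^k\widetilde U|^2\le C\delta^sR^{-m}|b_i|^2\le C\E N_i^2 .
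\]
By \eqref{eq:hardyD} and \eqref{eq:trace}, $|\mathcal R_2|\le C\delta^{\kappa/2}\D$.

\textsc{Step 5: Conclusion.}
If $v_i$ is good, then $X_i\le1$, and \eqref{eq:Ni} gives
\[
 \theta^s(\Phi_i-2\Lambda_i)=C_1\E X_i\le C\E N_i^2 .
\]
Suppose that $v_i$ is not good. Then $1\le CN_i^2+C_\delta|\B(v)\cap B_{4\delta}(x_i)|$ by \eqref{eq:Ni}. We have $\int|Lh_i|\le C\theta^s\le C\E$, and $|w_i|\le C$ on the support of $Lh_i(\cdot+b_i)$. With \eqref{eq:Estar}, \eqref{eq:children} and \eqref{eq:fi} we get
\[
 \theta^s(E_*-2\Lambda_i)\le C\E(1+N_i)\le C\E N_i^2+C_\delta|\B(v)\cap B_{4\delta}(x_i)| .
\]
We insert these two estimates and \eqref{eq:own} into \eqref{eq:expansion}, and use \eqref{eq:trace}. The left-hand side of \eqref{eq:generation} then exceeds the right-hand side by at least $(\frac12-C\delta^{\kappa/2})\D$. This is nonnegative for small $\delta$.
\end{proof}

\emph{We now fix $\delta$.} Let $u_1=u\circ S_1$ on $B_{4R}$. Its singular set is $K\subset B_{1/2}$.

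\begin{proposition}\label{pr:penalty}
There is a constant $C_*$ with the following property. Let $v-u_1\in W_0^{k,2}(B_R,\R^\ell)$ and $|v|\le\|\M\|$. Let $h\in W^{k,2}_0(B_R)$ be a vector-valued map with $|h|\ge\frac12$ almost everywhere on $\{v\notin\M\}$. Then
\[
 E(v;B_R)+C_*E(h;B_R)\ge E(u_1;B_R).
\]
\end{proposition}

\begin{proof}
Extend $v$ by $u_1$ to $B_{4R}$, and extend $h$ by zero. We may suppose that $R^{-m}|\B(v)|\le\ve_0$. Otherwise $E(h)$ is bounded from below by Poincar\'e's inequality, and it suffices to take $C_*$ large. For the data $(1,1,0)$ we have $X=0$, so $v$ is good.

We apply Lemma \ref{le:generation} to $v$, then to each good $v_i$, and so on. The good maps reached after $n$ steps have the form $v_I=v(x_I+\theta^n\,\cdot)$. They are indexed by a set $\mathcal I_n$ of words of length $n+1$ beginning with $1$. Let $O_n$ be the union of the disjoint balls $B_{4R\theta^n}(x_I)$, $I\in\mathcal I_n$.

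Let $D_I$ be the set $D$ belonging to $v_I$, in the original variables. All balls descending from $I$ after two or more steps lie in the small balls removed from $D_I$. Hence the sets $D_I$ with a given residue $|I|\bmod3$ are disjoint. Those with residue $0$ lie in $B_{1/2}$.

For the data $(1,1,0)$ the map $U^-$ vanishes near $\overline B_1$, and $v^0=U^-$ near $\partial B_{4R}$. By convexity,
\begin{equation}\label{eq:root}
 \int_{B_{4R}\setminus B_1}|\nabla^kv^0|^2\ge E(U^-;B_{4R})+2\Lambda=E(U^-;B_{4R})+\Phi .
\end{equation}
Multiply \eqref{eq:generation} for $I\in\mathcal I_n$ by $\theta^{sn}$, sum over all such $I$ and all $n<n_0$, and add \eqref{eq:root}. The terms $\Phi$ cancel, except for those of generation $n_0$. Since $v$ is bounded, their sum is $O((J\theta^s)^{n_0})$, which tends to $0$.

A word beginning with $1$ either lies in some $\mathcal I_n$, or has a shortest initial segment at which goodness fails. In the second case its energy is accounted for by a term $E_*$, see \eqref{eq:Estar}. Letting $n_0\to\infty$, we find
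\[
 E(v;B_{4R})+C_\delta\sum_{n\ge0}\theta^{-2kn}|\B(v)\cap O_n|\ge E(u_1;B_{4R}).
\]
The sum is at most $4\sum_n\theta^{-2kn}\int_{O_n}|h|^2$. By Lemma \ref{le:tree} this is at most $C_\delta E(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\kappa=\min(\frac1{10},\frac\ve7)$, and suppose first that $m\le k^2$. Then \eqref{eq:standing} holds if $C_\ve$ is large, and it remains to construct the target.

Let $\pi\colon O\to\M$ be a smooth retraction of a tubular neighborhood of $\M$. Choose $\vartheta\in C_c^\infty(O,[0,1])$ equal to $1$ on $\M'$. Let $\mathbf j$ be the standard embedding of $\mathbb S^\ell=\R^\ell\cup\{\infty\}$ in $\R^{\ell+1}$. Define smooth maps on $\mathbb S^\ell$ by
\[
 \Pi=g(\vartheta)\,\pi,\qquad\mathbf h=\big(g(\vartheta)(\id-\pi),\ 1-\vartheta,\ (1-\vartheta)\,\mathbf j\big).
\]
Where $\vartheta>\frac13$, a point is the sum of $\Pi$ and the first entry of $\mathbf h$. Where $\vartheta<1$, it is determined smoothly by the last two entries. So $(\Pi,\sqrt{C_*}\,\mathbf h)$ is an embedding of $\mathbb S^\ell$, and $\ell>m>2k$. Let $\n$ be its image.

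On $\M'$ we have $\Pi=\id$ and $\mathbf h=0$, so $(u_1,0)\in W^{k,2}(B_R,\n)$. Also $|\Pi|\le\|\M\|$, and $\Pi\notin\M$ implies $|\mathbf h|\ge1-\vartheta\ge\frac23$. Every competitor thus has the form $(v,\sqrt{C_*}\,h)$ with $v,h$ as in Proposition \ref{pr:penalty}. Hence $(u_1,0)$ is minimizing. After scaling $B_R$ to the unit ball, Lemma \ref{le:u} gives all the assertions.

If $m>k^2$, we take the example $u$ in dimension $m_0=k^2$ and regard it as a function of $(x',x'')\in\R^{m_0}\times\R^{m-m_0}$ which is independent of $x''$. The codimension of the singular set does not change. Extend a competitor $v$ on $B^m$ by $u$ to $B^{m_0}\times B^{m-m_0}$. Almost every slice $v(\cdot,x'')$ is a competitor in dimension $m_0$, and $|\nabla^kv|\ge|\nabla^k_{x'}v|$. So the map is again minimizing.
\end{proof}

\appendix
\section{}\label{app}

\begin{proof}[Proof of Lemma \ref{le:absorb}]
We first write $F$ as the divergence of a small symmetric tensor. Bogovski\u\i's operator on the annulus solves the divergence equation for data of mean zero, preserves $C_c^\infty$, and is bounded from $W_0^{l,2}$ to $W_0^{l+1,2}$ for every $l$, see \cite[Section III.3]{Galdi}. With the summation convention, it gives $F_i=\partial_jB_{ij}$. Since $F$ is balanced, $B_{ij}-B_{ji}$ has mean zero. So $B_{ij}-B_{ji}=2\partial_lV_{ijl}$ with $V_{ijl}=-V_{jil}$. The tensor
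\[
 S_{ij}=B_{ij}-\partial_l(V_{ijl}-V_{ilj}-V_{jli})
\]
is symmetric and compactly supported, satisfies $\Div S=F$, and tends to $0$ in $C^\infty$ with $F$.

It remains to solve $T(G+\eta)-T(G)=S$. We use the Nash--Moser theorem in the following form \cite[Theorem III.1.1.3]{Ham}: a smooth tame map between tame Fr\'echet spaces is locally surjective if its derivative has a smooth tame family of right inverses. The space $C^\infty(\A)$ is tame, and so is its subspace $C^\infty_0(\A)$ of functions vanishing to infinite order on $\partial\A$ \cite[Section II.1.3]{Ham}. Consider
\[
 (G,\eta)\longmapsto\big(G,\ T(G+\eta)-T(G)\big),
\]
with the first entries in $C^\infty$ and the second ones in $C_0^\infty$. Its derivative is
\[
 (\dot G,\dot\eta)\longmapsto\big(\dot G,\ DT(G+\eta)\dot\eta+DT(\eta)\dot G\big).
\]
We thus need a right inverse of $DT(G)$ for free $G$.

Let $\mathsf A$ be a field of symmetric $2k$-tensors. By freeness we can solve, at each point and with least norm,
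\[
 \dot\eta\cdot\nabla^lG=0\quad(0\le l<2k),\qquad\dot\eta\cdot\nabla^{2k}G=\mathsf A .
\]
Differentiating the first relations shows that, in a product of total order $2k$, each derivative can be moved from $\dot\eta$ to $G$ at the cost of a sign. So \eqref{eq:stress} gives
\[
 DT(G)\dot\eta=(-1)^k\big((\tr\mathsf B)\,\mathrm{Id}-2k\,\mathsf B\big),\qquad\mathsf B=\tr^{k-1}\mathsf A .
\]
The map $\mathsf A\mapsto\mathsf B$ is onto the symmetric matrices. The map $\mathsf B\mapsto(\tr\mathsf B)\mathrm{Id}-2k\mathsf B$ is invertible because $m\ne2k$. We obtain a right inverse which is multiplication by a smooth function of the $2k$-jet of $G$. It is smooth tame and preserves $C_0^\infty$. Local surjectivity at the points $(G_0,0)$ with $G_0\in\mathcal K$, and the compactness of $\mathcal K$, finish the proof.
\end{proof}

\begin{lemma}\label{le:tree}
Let $r_n=r_0\theta^n$ and $J\theta^s<1$. Let $O_n$ be a union of disjoint balls of radius $r_n$. Assume that each ball of $O_{n+1}$ lies in a ball of $O_n$, and that each ball of $O_n$ contains at most $J$ of them. Then
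\[
 \sum_{n\ge0}r_n^{-2k}\int_{O_n}|h|^2\le C(m,k,r_0,\theta,J)\,\|h\|_{W^{k,2}(\R^m)}^2 .
\]
\end{lemma}

\begin{proof}
Write $h=\sum_{i\ge0}h_i$ by restricting the Fourier transform to $\{|\xi|\le1/r_0\}$ and to the sets $\{1/r_{i-1}<|\xi|\le1/r_i\}$. The numbers $n_i=r_i^{-k}\|h_i\|_2$ satisfy $\sum n_i^2\le C\|h\|^2_{W^{k,2}}$. For $i>n$ we have $r_n^{-k}\|h_i\|_2=\theta^{k(i-n)}n_i$.

Let $i\le n$. Then $h_i=h_i*\phi_{r_i}$ for a fixed Schwartz function $\phi$, so $|h_i|^2\le C|h_i|^2*|\phi_{r_i}|$. The set $O_n$ fills at most a fraction $C(J\theta^m)^{n-i}$ of any ball of radius $r_i$. Hence
\[
 r_n^{-k}\|h_i\|_{L^2(O_n)}\le C(J\theta^s)^{(n-i)/2}\,n_i .
\]
Young's inequality for sequences completes the proof.
\end{proof}

\end{document}
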